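\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mes}{mes}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]

\title[Resonant tunneling with arbitrary actions]{Resonant tunneling for adiabatic quasi-periodic Schr\"odinger operators with arbitrary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study adiabatic quasi-periodic Schr\"odinger operators at energies where two spectral bands interact. Fedotov and Klopp described the resonant spectrum under an inequality (T) between the actions, for an exponentially large or small tunneling parameter $\tau$ and, when $\tau$ is small, for generic periodic potentials. We remove these three restrictions, and we use no Diophantine condition. For all $\tau$, the density of states is described by an explicit Jacobi matrix. Unless $\tau$ is very close to $2$, finitely many points separate purely absolutely continuous from purely singular spectrum. For even potentials, level repulsion fails.

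\medskip\noindent\textsc{R\'esum\'e.}
Nous d\'ecrivons le spectre r\'esonant d'op\'erateurs quasi-p\'eriodiques adiabatiques sans restriction sur les actions, sans hypoth\`ese de g\'en\'ericit\'e et sans condition diophantienne.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
Our subject is the family of operators on $L^2(\R)$
\begin{equation}\label{family}
H_{z,\ep}=-\frac{d^2}{dx^2}+V(x-z)+\alpha\cos(\ep x),
\end{equation}
under the standing hypotheses
\begin{description}
\item[(H1)] $V\in L^2_{\rm loc}(\R)$ is real, $1$-periodic and not constant;
\item[(H2)] $\ep>0$ is small and $h=2\pi/\ep$ is irrational;
\item[(H3)] $z\in\R$ and $\alpha>0$.
\end{description}
We work at energies $E$ for which $[E-\alpha,E+\alpha]$ contains one gap of $H_0=-d^2/dx^2+V$ and has its ends inside the two adjacent bands. Each of these bands creates a well in every period of the cosine, and each well has its own sequence of quantized energies. Tunneling is measured by a horizontal coefficient $t_h$ and two vertical coefficients $t_{v,0}$ and $t_{v,\pi}$, all exponentially small.

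Fedotov and Klopp treated well separated levels in~\cite{FK2}, and nearly coinciding levels in~\cite{FK1}. In the second case the main parameter is
\[
\tau=2\sqrt{t_{v,0}\,t_{v,\pi}/t_h}.
\]
By Theorems 1.2--1.6 of~\cite{FK1}, for large $\tau$ the spectrum is singular and lies in two intervals that may overlap. For small $\tau$ a gap separates the two intervals (level repulsion), and an effective coupling decides whether the spectrum is singular or mostly absolutely continuous. These theorems carry four restrictions.
\begin{itemize}
\item The actions satisfy an inequality called (T). It fails for deep periodic potentials (Remark~\ref{rem:T}).
\item The parameter $\tau$ is exponentially large or exponentially small in $1/\ep$.
\item For small $\tau$, a constant $\Lambda_n(V)\ge1$ differs from $1$. This excludes every even $V$.
\item Absolute continuity is obtained for most energies and for Diophantine $\ep$ only.
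\end{itemize}

We remove all four. For every $\tau$, the integrated density of states near a resonance is bounded above and below by that of an explicit dimerized Jacobi matrix. Up to corrections $O(\ep)$ in the thresholds, the levels repel as soon as $\tau^2<2(\Lambda_n-1)$, and the spectrum is singular as soon as $\tau>2$. Unless $\tau=2+O(\ep)$, finitely many points cut the spectrum into purely absolutely continuous and purely singular parts. For even $V$ the gap between the two levels closes at every resonance, and $\tau=2$ is the exact threshold for absolutely continuous spectrum, in the sense of Theorem~\ref{th:even}.

The main step is a new, self-contained computation of the monodromy matrix, an object introduced for such equations in~\cite{FK3}. We construct exact solutions along level lines of the horizontal action. These lines reach every height in the complex plane, and this is why (T) is not needed. Our two WKB lemmas are versions of the method of canonical curves of Buslaev and Fedotov~\cite{BF}; see also~\cite{FK4,FS}. For the Lyapunov exponent we use Avila's quantization of the acceleration~\cite{A1}, which was applied to mobility edges of lattice models in~\cite{W}. The spectral type then follows from the reducibility theorems of~\cite{A2,A3,AFK,HY,YZ}.

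Some questions remain open. We do not prove that the singular spectrum is pure point. When $\tau$ and both local energy variables are of order one, we find the Lyapunov exponent only up to $O(\ep)$, and we have no formula for the mobility edges. When $\tau=2+O(\ep)$, we do not exclude that these edges accumulate at finitely many points.

\section{The results}
\subsection{The periodic operator}
Let $[e_{2j-1},e_{2j}]$, $j\ge1$, be the bands of $H_0$, and put $e_0=-\infty$. We fix $n\ge1$ and assume
\begin{description}
\item[(O)] the gaps $(e_{2j},e_{2j+1})$ with $j=n-1,n,n+1$ are open.
\end{description}
Let $T_0(\cE)$ be $(-1)^n$ times the transfer matrix of $H_0\psi=\cE\psi$ over $[0,1]$. In the $n$-th gap write $\tr T_0=2\cosh m$ with $m>0$. On the two adjacent bands write $\tr T_0=2\cos\chi$ with $0\le\chi\le\pi$.

The constant $\Lambda=\Lambda_n(V)\ge1$ is recalled in section~\ref{sec:theta}. It equals $1$ for even $V$ and exceeds $1$ for generic $V$~\cite[Theorem 6.1]{FK1}. We write $2\Lambda=\theta+1/\theta$; the root $\theta>0$ is specified in section~\ref{sec:trans}.

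\subsection{The energy region, the phases and the tunneling coefficients}
We treat $p=(E,\alpha)$ as a parameter. It ranges over a compact set $K$ on which
\begin{description}
\item[(TIBM)] $e_{2n-1}<E-\alpha<e_{2n}$ and $e_{2n+1}<E+\alpha<e_{2n+2}$.
\end{description}
Unless stated otherwise, constants depend only on $V$, $n$ and $K$, and $\ep$ is sufficiently small. The index $\nu$ takes the values $0$ and $\pi$.

Put $\cE(\zeta)=E-\alpha\cos\zeta$, and regard $m$ and $\chi$ as functions of $\zeta$ through $\cE$. Define $x_\nu\in(0,\pi)$ and $Y_\nu>0$ by
\[
\cE(x_0)=e_{2n},\quad \cE(\pi-x_\pi)=e_{2n+1},\quad \cE(iY_0)=e_{2n-1},\quad \cE(\pi+iY_\pi)=e_{2n+2}.
\]
The \emph{well} $\nu$ is the interval $[\nu-x_\nu,\nu+x_\nu]$. The phases and actions of~\cite{FK1} are
\[
\Phi_\nu=\int_{\nu-x_\nu}^{\nu+x_\nu}\chi\,d\zeta,\qquad
S_{v,\nu}=\int_{-Y_\nu}^{Y_\nu}\bigl(\pi-\chi(\nu+iy)\bigr)dy,\qquad
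S_h=2\int_{x_0}^{\pi-x_\pi}m\,d\zeta .
\]
They are analytic in $p$. We set
\[
t_{v,\nu}=e^{-S_{v,\nu}/\ep},\qquad t_h=e^{-S_h/\ep},\qquad \delta=\tfrac14\min_K\min(S_h,S_{v,0},S_{v,\pi}).
\]
One has $\partial_E\Phi_0<0<\partial_E\Phi_\pi$. The ratio $-\partial_\alpha\Phi_\nu/\partial_E\Phi_\nu$ is an average of $\cos\zeta$ over the well $\nu$, so it is different for the two wells. Hence $p\mapsto(\Phi_0,\Phi_\pi)$ is a local diffeomorphism.

\begin{Rem}\label{rem:T}
Let $\cE(\zeta_j)=e_j$ with $\im\zeta_j\ge0$. Hypothesis (T) of~\cite{FK1,FK2} requires all three actions to be smaller than $2\pi\min(\im\zeta_{2n-2},\im\zeta_{2n+3})$. Take $V=g\cos2\pi x$ with $g$ large. The first bands are very narrow and asymptotically equidistant, and $m$ is of order $\sqrt g$ in the middle part of a gap (see~\cite{Ha}). So $\im\zeta_{2n+3}$ stays bounded while $S_h\to\infty$, and (T) fails wherever (TIBM) holds. Our results cover this potential.
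\end{Rem}

We write $N$ for the integrated density of states and $\Theta$ for the Lyapunov exponent. We call $p$ \emph{spectral} if $E\in\sigma(H_{z,\ep})$.

\subsection{A coarse description of the spectrum}
Cover $K$ by squares $B=\{|p-p_*|_\infty\le c\ep\}$ with $p_*\in K$ and $c$ a small constant. Fix one of them, and let $\mathbb B$ be the complex bidisc of radius $3c\ep$ about $p_*$. Let $l_\nu$ be an integer nearest to $\Phi_\nu(p_*)/(\pi\ep)-1/2$.

\begin{Th}\label{th:coarse}
There are functions $q_0$ and $q_\pi$, analytic in $\mathbb B$ and real for real $p$, with
\begin{equation}\label{q}
q_\nu=\sin\bigl(\Phi_\nu/\ep-\pi/2-\pi l_\nu\bigr)+O(\ep),
\end{equation}
such that $\min(|q_0|,|q_\pi|)\le e^{-3\delta/2\ep}$ at every spectral point of $B$.
\end{Th}

The zeros $E=E_\nu(\alpha)$ of $q_\nu$ are the quantized energies. Our local variables are $\xi_\nu=q_\nu/t_{v,\nu}$.

\subsection{A precise description of the spectrum}
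The \emph{resonant zone} $Z$ is the set of real $p\in\mathbb B$ with $|q_0|,|q_\pi|\le e^{-\delta/\ep}$. We consider it only if it meets $B$. Then $(q_0,q_\pi)$ are coordinates on $Z$, and $Z$ has diameter $O(\ep e^{-\delta/\ep})$. On $Z$ the tunneling coefficients and $\tau$ are constant up to exponentially small relative errors, and Cauchy estimates give
\[
\xi_\nu=\frac{\partial_E\Phi_\nu}{\ep}\,\frac{E-E_\nu(\alpha)}{t_{v,\nu}}\,(1+O(\ep)),
\]
as in~\cite{FK1}. We call $\alpha$ \emph{resonant} if $|E_0(\alpha)-E_\pi(\alpha)|\le\ep^2e^{-\delta/\ep}$. This is weaker than the resonance condition of~\cite{FK1}.

\subsubsection{The model operator and the location of the spectrum}
Consider the Jacobi matrix on $\ell^2(\Z)$ whose diagonal entries are
\[
\tau\bigl(\xi_0+\cos2\pi(z-kh-z_0)\bigr)\ \text{ at }2k,\qquad
-\tau\bigl(\xi_\pi+\cos2\pi(z-kh-z_\pi)\bigr)\ \text{ at }2k+1 ,
\]
and whose hopping is $\theta^{-1/2}$ between $2k$ and $2k+1$ and $\theta^{1/2}$ between $2k+1$ and $2k+2$. The real constants $z_\nu$ are defined in section~\ref{sec:trans}; modulo $1/2$, the number $z_\nu-\nu/\ep$ depends only on $V$ and $n$. Let $\omega(\xi_0,\xi_\pi)\in[0,1]$ be the integrated density of states of this matrix at energy zero.

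\begin{Th}\label{th:model}
There is a constant $N_-$, depending on $Z$, such that on $Z$
\[
\omega(\xi_0+\Delta_0,\xi_\pi-\Delta_\pi)\le\frac\pi\ep\,(N-N_-)\le\omega(\xi_0-\Delta_0,\xi_\pi+\Delta_\pi).
\]
Here $\Delta_\nu=C\ep(1+\Pi^{-1})(1+|\xi_\nu|)$ and $\Pi=\tau^2(1+|\xi_0|)(1+|\xi_\pi|)$.
\end{Th}

Thus both the spectrum and the gaps of the model are reproduced, up to the shifts $\Delta_\nu$. For an explicit bound, let $\Sigma$ be the set of $p\in Z$ for which
\begin{equation}\label{Sigma}
\bigl|\tau^2(\xi_0+s_0)(\xi_\pi+s_\pi)+2\Lambda\bigr|\le2+C\ep\quad\text{for some real }|s_0|,|s_\pi|\le1+C\ep .
\end{equation}
The \emph{central gap} is the gap, if there is one, on which $N=N_-+\ep/2\pi$.

\begin{Th}\label{th:loc}
All spectral points of $Z$ lie in $\Sigma$. Put $G=\tau^2\xi_0\xi_\pi+2\Lambda$. On $Z\setminus\Sigma$,
\[
N-N_-=\begin{cases}0&\text{if }G<-2\text{ and }\xi_\pi<0,\\ \ep/2\pi&\text{if }G>2,\\ \ep/\pi&\text{if }G<-2\text{ and }\xi_\pi>0.\end{cases}
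\]
If $\tau^2\le2(\Lambda-1)-C'\ep$, then for every resonant $\alpha$ the central gap is open, and the spectrum in $Z$ on each side of it has density of states $\ep/2\pi$.
\end{Th}

For large $\tau$, condition~\eqref{Sigma} forces $\min_\nu|\xi_\nu|\le1+O(\ep+1/\tau)$, as in~\cite[Theorem 1.2]{FK1}. For small $\tau$, expanding the product gives the inequality of~\cite[Theorem 1.3]{FK1}.

\subsubsection{The Lyapunov exponent}
Put $\langle\xi\rangle=|\xi|+\sqrt{\xi^2-1}$ if $|\xi|\ge1$, and $\langle\xi\rangle=1$ otherwise. The effective coupling is
\[
\lambda=\frac{\tau^2}4\max\bigl(\langle\xi_0\rangle,\langle\xi_\pi\rangle\bigr).
\]
Following~\cite{A1}, we call a spectral point \emph{subcritical} if the Lyapunov exponent vanishes, and still vanishes when $\cos\ep x$ is replaced by $\cos(\ep x+iy)$ with $y$ small. The other spectral points with $\Theta=0$ are \emph{critical}.

\begin{Th}\label{th:LE}
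\begin{enumerate}
\item On $\Sigma$ and at all spectral points of $B$,
\[
\Theta=\frac\ep{2\pi}\bigl(\log^+\lambda+O(1)\bigr).
\]
\item For each $\eta>0$ there is $R$ such that the following holds for small $\ep$. At spectral points outside the region $\{1/R\le\tau\le R,\ |\xi_0|,|\xi_\pi|\le R\}$, the term $O(1)$ has modulus at most $\eta$, and those with $\lambda\le e^{-\eta}$ are subcritical.
\item If $\tau\ge2+C\ep$, then $\Theta>0$.
\end{enumerate}
\end{Th}

\subsubsection{The nature of the spectrum}
A resonant zone is \emph{exceptional} if $|\tau-2|\le C\ep$ on it.

\begin{Th}\label{th:type}
\begin{enumerate}
\item For almost every $z$, the operator $H_{z,\ep}$ is purely absolutely continuous on the subcritical energies and purely singular on the rest of its spectrum.
\item Let $J$ be a compact interval with $J\times\{\alpha\}\subset K$. There is a closed set $\mathcal M\subset J$ such that, in each component of $J\setminus\mathcal M$, either all spectral points are subcritical or none is. This set is finite if $J\times\{\alpha\}$ meets no exceptional zone. In all cases it has finitely many accumulation points.
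\item Let $J\times A$ be a compact rectangle in the interior of $K$, and suppose that $K$ meets no exceptional zone. Then, for all but finitely many $\alpha\in A$, there are only finitely many critical energies in $J$.
\end{enumerate}
\end{Th}

\subsubsection{When $\tau$ is small}
The next theorem establishes the Anderson transitions suggested in the introduction of~\cite{FK1}. In it, $o(1)$ tends to zero with $\ep$, $\tau$ and $t_h/t_{v,\pi}^2$.

\begin{Th}\label{th:edges}
Let $\tau$ and $t_h/t_{v,\pi}^2$ be sufficiently small on $Z$. Choose $\alpha$ so that $\xi_*=\xi_\pi(E_0(\alpha),\alpha)$ lies in $[-1,1]$. There are energies $E_-<E_0<E_+$, at which $\tau^2|\xi_0|=2+o(1)$, such that the spectrum in $Z$ is subcritical in $(E_-,E_+)$ and has $\Theta>0$ outside $[E_-,E_+]$.

If $1<\Lambda\le1+|\xi_*|-\eta$ with $\eta>0$ fixed, then both parts are non-empty when the three parameters are small enough.
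\end{Th}

\begin{Th}\label{th:mes}
For each $\eta>0$ there is $\lambda_0>0$ such that the following holds for small $\ep$. Let $\alpha$ be resonant, and let $I$ be one of the two energy intervals in $Z$ on which $|G|<2$. If $\lambda\le\lambda_0$ on $I$, then $\mes(I\cap\sigma_{\rm ac})\ge(1-\eta)\mes I$.
\end{Th}

\subsubsection{When $V$ is even}
\begin{Th}\label{th:even}
Let $V$ be even and let $Z$ be a resonant zone.
\begin{enumerate}
\item Whatever the value of $\tau$, the central gap is closed for some $\alpha$ in the projection of $Z$.
\item Fix $\eta>0$ and a compact set $\mathcal H\subset\R/\Z$ of irrational numbers. If $\eta\le\tau\le2-\eta$, $h\bmod1\in\mathcal H$ and $\ep$ is small, then $Z$ contains absolutely continuous spectrum for some $\alpha$.
\end{enumerate}
\end{Th}

So level repulsion does require a hypothesis on $V$. Point (2) is a converse to Theorem~\ref{th:LE}(3).

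\subsection{The outline of the paper}
Section~\ref{sec:MM} computes the monodromy matrix. Section~\ref{sec:loc} turns it into a Jacobi matrix and locates the spectrum. Sections~\ref{sec:LE} and~\ref{sec:type} deal with the Lyapunov exponent and the spectral type. Section~\ref{sec:per} identifies $\theta$ and treats even potentials.

\section{The monodromy matrix}\label{sec:MM}
\subsection{The monodromy equation}
After a translation in $x$, the eigenvalue equation becomes
\begin{equation}\label{ode}
-\psi''+V(x)\psi=\cE(\zeta+\ep x)\psi,\qquad\zeta=\ep z .
\end{equation}
Let $T(\zeta)$ be $(-1)^n$ times its transfer matrix over $[0,1]$. This matrix is entire and $2\pi$-periodic, and $T(\zeta)=T_0(\cE(\zeta))+O(\ep)$ in any fixed horizontal strip. We study the equation
\begin{equation}\label{diff}
f(\zeta+\ep)=T(\zeta)f(\zeta),
\end{equation}
and write $T^{(j)}(\zeta)$ for its transfer matrix from $\zeta$ to $\zeta+j\ep$. The symbol $[f,g]$ denotes the determinant of two vectors, or the Wronskian $fg'-f'g$ of two functions. For two solutions of~\eqref{diff} it is $\ep$-periodic. We put
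\[
s=2\pi\im z,\qquad\sigma_\nu=(-1)^{l_\nu},\qquad Q_\ep=e^{\delta/10\ep},\qquad r_0=\theta^{-1/2},\qquad r_\pi=-\theta^{1/2}.
\]

\begin{Th}\label{th:M}
For $p\in\mathbb B$ and $|s|\le\delta/\ep$, equation~\eqref{diff} has an analytic $SL(2,\C)$-valued solution $F$, real for real $\zeta$ and $p$, such that
\[
F(\zeta)=F(\zeta-2\pi)M(z),\qquad M=M_\pi M_0,\qquad
M_\nu=\begin{pmatrix}-\sigma_\nu\tau g_\nu&b_\nu\\c_\nu&d_\nu\end{pmatrix}.
\]
The matrices $M_\nu$ are unimodular, analytic, $1$-periodic in $z$ and real for real arguments. There are functions $q_\nu=t_{v,\nu}\xi_\nu$ satisfying~\eqref{q} for which
\begin{gather}
g_\nu=\xi_\nu+\cos2\pi(z-z_\nu)+O(\ep e^{|s|}),\label{g}\\
|b_\nu|,|c_\nu|\le Q_\ep,\qquad|d_\nu|\le2Q_\ep|t_{v,\nu}/\tau| .\notag
\end{gather}
If $|q_\nu|\le2e^{-\delta/\ep}$, then $b_\nu=-\sigma_\nu/r_\nu+O(\ep)$ and $c_\nu=\sigma_\nu r_\nu+O(\ep)$.
\end{Th}

We note two consequences. First, with suprema over the strip,
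\begin{equation}\label{d}
\sup|\tau g_\nu|\,\sup|d_\nu|\le CQ_\ep\bigl(|q_\nu|+e^{-3\delta/\ep}\bigr),\qquad
\sup|d_0|\,\sup|d_\pi|\le Q_\ep^2|t_h| .
\end{equation}
Second, let $M^{(k)}(z)=M(z-(k-1)h)\cdots M(z)$ and $k=\lfloor j\ep/2\pi\rfloor$. Then
\begin{equation}\label{link}
T^{(j)}(\zeta)=F(\zeta+j\ep-2\pi k)\,M^{(k)}(z)\,F(\zeta)^{-1},
\end{equation}
and the outer factors are bounded uniformly in $j$.

We now prove Theorem~\ref{th:M}. All curves are drawn for $p=p_*$. Moving $p$ in $\mathbb B$ changes the exponentials below only by bounded factors. The estimates are uniform in $p_*\in K$ by compactness.

\subsection{Canonical Bloch solutions}
Away from the points $e_j$, the matrix $T_0(\cE)$ has distinct eigenvalues $e^{\pm\mu}$. Let $v_\pm$ be analytic eigenvectors, and let $\Psi_\pm(x,\cE)$ be the Bloch solutions with these Cauchy data. A dot denotes $\partial_\cE$. We call $\Psi_+$, or $v_+$, \emph{canonical} if
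\begin{equation}\label{can}
\int_0^1[\dot\Psi_+,\Psi_-]\,dx=\frac{\dot\mu}2\,[\Psi_+,\Psi_-].
\end{equation}
For $\Psi_-$, exchange the indices and replace $\mu$ by $-\mu$. Condition~\eqref{can} is a linear differential equation for the normalizing factor of $\Psi_+$. So canonical solutions exist, are unique up to constant factors, and continue analytically along every path avoiding the $e_j$. If both solutions are canonical, the two conditions show that $[\Psi_+,\Psi_-]$ does not depend on $\cE$. We take it equal to $1$.

The function $A(x)=[\dot\Psi_+,\Psi_-]$ satisfies $A'=\Psi_+\Psi_-$ and $A(x+1)=A(x)+\dot\mu$. Integrating by parts and using~\eqref{can}, we find
\begin{equation}\label{moments}
\int_0^1\Psi_+\Psi_-\,dx=\dot\mu,\qquad\int_0^1x\Psi_+\Psi_-\,dx=A(0)+\frac{\dot\mu}2 .
\end{equation}

\subsection{Three WKB lemmas}
We work on a compact part of a simply connected $\zeta$-domain where $\cE(\zeta)$ avoids the $e_j$. Let $I$ be a primitive of $\mu(\cE(\zeta))$. The notation $f\sim e^{\pm I/\ep}v_\pm$ means $f=e^{\pm I/\ep}(v_\pm+O(\ep))$.

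If $\psi$ solves~\eqref{ode} with Cauchy data $v_+$, then $[\psi,\Psi_-]'=\ep\cE'(\zeta)x\Psi_+\Psi_-+O(\ep^2)$. Put $\mu_\ep=(I(\zeta+\ep)-I(\zeta))/\ep$. By~\eqref{moments},
\[
[Tv_+,v_-]=e^\mu\bigl(1+\ep\cE'(A(0)+\dot\mu/2)\bigr)+O(\ep^2)=e^{\mu_\ep}[v_+(\zeta+\ep),v_-(\zeta)]+O(\ep^2).
\]
The same holds with the signs exchanged. Let $\sigma_3=\diag(1,-1)$. In the moving basis $(v_+,v_-)$, the matrix $T$ is therefore $e^{\mu_\ep\sigma_3}$, plus $\ep$ times an analytic off-diagonal matrix, plus $O(\ep^2)$. Since $e^\mu\ne e^{-\mu}$, the off-diagonal term is removed by a change of basis $1+\ep X(\zeta)$ with $X$ analytic and off-diagonal. We get an analytic matrix $P=(v_+,v_-)+O(\ep)$ with
\begin{equation}\label{normal}
P(\zeta+\ep)^{-1}T(\zeta)P(\zeta)=e^{\mu_\ep\sigma_3}\bigl(1+O(\ep^2)\bigr).
\end{equation}

\begin{Le}\label{le:prop}
Suppose that $\re\mu\ge0$ on a horizontal segment when $p=p_*$. For solutions of~\eqref{diff}, the relation $f\sim e^{I/\ep}v_+$ propagates to the right along this segment, and $f\sim e^{-I/\ep}v_-$ propagates to the left.
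\end{Le}
\begin{proof}
At each step the vector $e^{-I/\ep}P^{-1}f$ is multiplied by $\diag(1,e^{-2\mu_\ep})+O(\ep^2)$. We have $|e^{-2\mu_\ep}|\le1+C\ep$, and there are $O(1/\ep)$ steps. Gronwall's inequality gives the first claim. The second is symmetric.
\end{proof}

\begin{Le}\label{le:exist}
Let $y\mapsto x(y)+iy$, $|y|\le Y$, be a smooth curve. Suppose that $u(y)=\re I(x(y)+iy)$, computed at $p_*$, satisfies $0\le u'\le\pi$. Then~\eqref{diff} has solutions $f_\pm$, analytic in $\{|\im\zeta|<Y\}\times\mathbb B$, with $[f_+,f_-]=1$ and with $f_\pm\sim e^{\pm I/\ep}v_\pm$ within distance $O(\ep)$ of the curve.
\end{Le}
\begin{proof}
For matrix functions use the submultiplicative norm $\|X\|=\sup|e^{u\sigma_3/\ep}Xe^{-u\sigma_3/\ep}|$, taken within distance $C\ep$ of the curve. Put $W=Pe^{I\sigma_3/\ep}$. Choose $\varphi\in C_c^\infty(\R)$ with $\sum_j\varphi(t+j)=1$, and set
\[
\tilde F(\zeta)=\sum_{j\in\Z}\varphi\Bigl(j+\frac{\re\zeta-x(\im\zeta)}\ep\Bigr)\,T^{(j)}(\zeta)^{-1}\,W(\zeta+j\ep).
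\]
A shift of the index shows that $\tilde F$ is a smooth solution of~\eqref{diff}. By~\eqref{normal}, near the curve $\tilde F=W(1+R)$ with $\|R\|=O(\ep^2)$. The operator $\bar\partial$ acts only on the cutoffs, so $\|\bar\partial R\|=O(\ep)$. Hence the $\ep$-periodic matrix $\mathcal G=\tilde F^{-1}\bar\partial\tilde F$ has norm $O(\ep)$.

The functions $k_\pm(\zeta)=\ep^{-1}(\cot(\pi\zeta/\ep)\pm i)$ are fundamental solutions of $\bar\partial$ on $\C/\ep\Z$. For $|\im\zeta|\ge\ep$ they satisfy $|k_\pm|\le C\ep^{-1}\min(1,e^{\mp2\pi\im\zeta/\ep})$. On the cylinder $\{|\im\zeta|<Y\}/\ep\Z$, let $\mathcal C$ convolve the upper right entry with $k_+$ and the other entries with $k_-$. Since $0\le2u'\le2\pi$ and the cylinder has area $2Y\ep$, the operator $\mathcal C$ is bounded for our norm, uniformly in $\ep$.

The Neumann series now solves $X=1-\mathcal C(\mathcal GX)$, analytically in $p$ and with $\|X-1\|=O(\ep)$. Then $\bar\partial(\tilde FX)=0$, and near the curve $\tilde FX=P(1+O(\ep))e^{I\sigma_3/\ep}$. Take the columns of $\tilde FX$ and divide the first one by the determinant, which is periodic and equals $1+O(\ep)$.
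\end{proof}

\begin{Le}\label{le:crude}
Along any horizontal segment $[\zeta,\zeta+j\ep]$ in a bounded set, even one where $\cE$ meets the points $e_k$, one has uniformly $\ep\log|T^{(j)}(\zeta)|\le\int|\re\mu|\,dx+o(1)$.
\end{Le}
\begin{proof}
The Cayley--Hamilton theorem gives $|T_0^k|\le Cke^{k|\re\mu|}$. For fixed $k$ and small $\ep$, a block of $k$ consecutive factors $T$ obeys the same bound with $2C$. Multiply these bounds, let $\ep\to0$, and then let $k\to\infty$.
\end{proof}

\subsection{Bases in the barriers}
Let $\mathcal D$ be the strip $0<\re\zeta<\pi$ with the two wells removed. The function $\cE$ maps $\mathcal D$ conformally onto the plane cut along $\R\setminus(e_{2n},e_{2n+1})$. There $m$ extends analytically, with $\re m>0$. From now on $v_\pm$ are the canonical eigenvectors for $e^{\pm m}$ on this cut plane. We take them real on the gap, with $[v_+,v_-]=1$.

For $\im\cE>0$ one has $m=-i(k-\pi n)$, where $k$ is the Bloch quasi-momentum. So the boundary values of $m$ from the quadrant $\re\zeta>\nu$, $\im\zeta>0$ have $\im m\ge0$. They equal $i\chi$ where $\cE$ lies in the band adjacent to the $n$-th gap, and they have $\im m=\pi$ where $\cE$ lies in the next gap. In the other quadrants, use $m(\bar\zeta)=\overline{m(\zeta)}$ and $m(2\nu-\zeta)=m(\zeta)$. Put
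\[
X_\nu(y)=\int_0^{|y|}|\im m(\nu+it)|\,dt,\qquad U(\zeta)=\re\int_{x_0}^\zeta m\,d\zeta\quad(\zeta\in\mathcal D).
\]
Then $\partial_xU=\re m>0$. Moreover $U=0$ on the well $0$, $U=S_h/2$ on the well $\pi$, and
\[
U(iy)=-X_0(y)\le0,\qquad U(\pi+iy)=S_h/2+X_\pi(y)\ge S_h/2 .
\]
Consequently, \emph{every level line $U=c$ with $0<c<S_h/2$ is a smooth graph over the whole $y$-axis}. Lemma~\ref{le:exist} applies to it, with $u'=0$ and any fixed $Y$.

In the rest of this section $\eta=\delta/60$. Take $f_+$ from Lemma~\ref{le:exist} on the line $U=\eta$, and take $f_-$ from the line $U=S_h/2-\eta$. By Lemma~\ref{le:prop}, both keep their asymptotics between these lines. Along horizontal lines that avoid the branch points, $f_+$ keeps it up to $\re\zeta=\pi$ and $f_-$ keeps it down to $\re\zeta=0$.

Replace each solution $f$ by $\frac12\bigl(f(\zeta,p)+\overline{f(\bar\zeta,\bar p)}\bigr)$, and divide $f_+$ by $[f_+,f_-]=1+O(\ep)$. This gives a real unimodular solution $F^R=(f_+^R,f_-^R)$, normalized by $I=\int_{x_0}^\zeta m$. The same construction in $-\mathcal D$ gives $F^L$, normalized by $I=\int_{-x_0}^\zeta m$.

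These are the left and right bases for the well $0$. Put $D=\diag(t_h^{-1/2},t_h^{1/2})$. The left and right bases for the well $\pi$ are $F^RD^{-1}$ and $F^L(\cdot-2\pi)D$. They are normalized at $\pi-x_\pi$ and $\pi+x_\pi$.

\subsection{The transition matrices}\label{sec:trans}
Fix $\nu$. In steps 1--4, $F^L$ and $F^R$ denote the bases for the well $\nu$. Define the $1$-periodic matrix $\Gamma_\nu(z)$ by $F^L=F^R\Gamma_\nu$. Its upper left entry is $a=[f_+^L,f_-^R]$. A hat denotes the mean value over a period.

We use the following consequence of the Fourier expansion. If $f$ is analytic, $1$-periodic, and bounded by $A$ on the lines $s=\pm s_*$, then
\begin{equation}\label{fourier}
|f-\hat f|\le CAe^{|s|-s_*}\qquad\text{for }|s|\le s_*-1 .
\end{equation}

\noindent\textbf{1. A priori bounds.} Fix $Y'>Y_\nu$ such that $\cE(\nu+iY')$ lies inside the next gap, and take $Y$ larger than $Y'$ for both wells. Then $2X_\nu(Y')=2\pi Y'-S_{v,\nu}$ and $2\pi Y'\ge4\delta$.

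Consider the two level lines nearest to the well. On each of them the corresponding basis is $O(e^{\eta/\ep})$. At height $y$, the integral of $|\re\mu|$ between them is $2\eta+2X_\nu(y)$. So Lemma~\ref{le:crude} gives $|\Gamma_\nu|\le e^{(2X_\nu(y)+5\eta)/\ep}$. We use this for $y=0$ and for $y=\pm Y'$. By~\eqref{fourier}, for $|s|\le\delta/\ep$,
\begin{equation}\label{Gamma}
|\Gamma_\nu-\hat\Gamma_\nu|\le Ce^{5\eta/\ep}|t_{v,\nu}|e^{|s|}\le e^{-2\delta/\ep},\qquad|\Gamma_\nu|\le Q_\ep .
\end{equation}

\noindent\textbf{2. The first harmonic of $a$.} Within $O(\ep)$ of $\nu+iY'$, both $f_+^L$ and $f_-^R$ have their WKB asymptotics. There the left value of $m$ minus its right value is $-2\pi i$, and
\[
\int_{\nu-x_\nu}^\zeta m-\int_{\nu+x_\nu}^\zeta m=-2\pi i(\zeta-\nu)-S_{v,\nu}.
\]
Indeed, the left side vanishes at $\nu+i0$ and equals $2X_\nu(y)$ at $\nu+iy$.

The left value of $v_+$ and the right value of $v_-$ are canonical with inverse multipliers. So their determinant is a constant $\kappa_\nu$, which depends only on $V$ and $n$. For real $\cE$ in this gap, the two values of $v_+$ are complex conjugate eigenvectors for one real eigenvalue. They differ by a factor of modulus one, and so $|\kappa_\nu|=1$. Thus, on the line $\im\zeta=Y'$,
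\[
a=\kappa_\nu t_{v,\nu}\,e^{-2\pi i(z-\nu/\ep)}(1+O(\ep)),
\]
and the conjugate formula holds on $\im\zeta=-Y'$. Define $z_\nu\in\R$ by $e^{2\pi iz_\nu}=-\sigma_\nu\kappa_\nu e^{2\pi i\nu/\ep}$. Applying~\eqref{fourier} to $a+2\sigma_\nu t_{v,\nu}\cos2\pi(z-z_\nu)$, we get
\begin{equation}\label{a}
a=\hat a-2\sigma_\nu t_{v,\nu}\bigl(\cos2\pi(z-z_\nu)+O(\ep e^{|s|})\bigr).
\end{equation}

\noindent\textbf{3. The constants $r_\nu$.} Near the segment $\re\zeta=\nu$, $|\im\zeta|<Y_\nu$, let $u_1$ and $u_2$ be the continuations of $v_+$ and $v_-$ from the upper right quadrant. They also equal $v_+$ and $v_-$ in the lower left quadrant. In the other two quadrants the multipliers are exchanged. So there $v_+=cu_2$ and $v_-=-u_1/c$ for some constant $c$. For real $\cE$ these two vectors are $\bar u_1$ and $\bar u_2$, which forces $\bar c=-c$. We write $c=ir_\nu$. Then $[\bar u_2,u_2]=i/r_\nu$.

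For $\im\cE>0$ the solution $\Psi_-$ decays at $+\infty$, so $\im(\overline{\Psi_-}\Psi_-')>0$. The upper right quadrant corresponds to $\im\cE>0$ if $\nu=0$, and to $\im\cE<0$ if $\nu=\pi$. Hence $r_\pi<0<r_0$. Replacing $v_\pm$ by $t^{\pm1}v_\pm$ multiplies both $r_\nu$ by $t^2$, so we may assume $r_0r_\pi=-1$. We define $\theta=-r_\pi/r_0$. Section~\ref{sec:theta} shows that $\theta+1/\theta=2\Lambda_n(V)$.

\smallskip\noindent\textbf{4. The mean values.} Put $G_1=e^{\frac i\ep\int_\nu^\zeta\chi}u_1$ and $G_2=e^{-\frac i\ep\int_\nu^\zeta\chi}u_2$, and let $y_0=Y_\nu/2$. On the vertical segment $0<\chi<\pi$. So Lemma~\ref{le:exist}, with $\mu=-i\chi$, gives solutions $f_1\sim G_1$ and $f_2\sim G_2$ along it, up to a height above $y_0$, with $[f_1,f_2]=1$. Put $\phi=\Phi_\nu/2\ep$. By step 3,
\begin{align*}
f_-^R&\sim e^{i\phi}G_2,& f_+^L&\sim ir_\nu e^{-i\phi}G_2&&\text{near }\nu+iy_0,\\
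f_-^R&\sim\tfrac i{r_\nu}e^{-i\phi}G_1,& f_+^L&\sim e^{i\phi}G_1&&\text{near }\nu-iy_0 .
\end{align*}
Write $f_-^R=A_1f_1+A_2f_2$ and $f_+^L=B_1f_1+B_2f_2$, with periodic coefficients. Taking determinants, we find
\begin{equation}\label{AB}
A_1=\tfrac i{r_\nu}e^{-i\phi},\qquad A_2=e^{i\phi},\qquad B_1=e^{i\phi},\qquad B_2=ir_\nu e^{-i\phi}
\end{equation}
up to $O(\ep)$, each on one of the lines $\im\zeta=\pm y_0$. This determines the four mean values. On both lines all four coefficients are $O(e^{2X_\nu(y_0)/\ep})$, and $X_\nu(y_0)<\pi y_0$. By~\eqref{fourier}, formulae~\eqref{AB} hold up to $O(\ep)$ on the real line as well. There we obtain
\[
a=B_1A_2-B_2A_1=2\cos(\Phi_\nu/\ep)+O(\ep).
\]
So $q_\nu=-\sigma_\nu\hat a/2$ satisfies~\eqref{q}. By~\eqref{a}, the function $g_\nu=-\sigma_\nu a/(2t_{v,\nu})$ satisfies~\eqref{g}.

Now let $|q_\nu|\le2e^{-\delta/\ep}$. Then $a=O(e^{-\delta/\ep})$ and $e^{-2i\phi}=-i\sigma_\nu+O(\ep)$. Call $b_\nu$ and $c_\nu$ the off-diagonal entries of $\Gamma_\nu$. From $f_+^L=af_+^R+c_\nu f_-^R$ we get $B_2=a[f_1,f_+^R]+c_\nu A_2$. On the real line, Lemma~\ref{le:crude} bounds $[f_1,f_+^R]$ by $e^{3\eta/\ep}$. Hence $c_\nu=\sigma_\nu r_\nu+O(\ep)$ there and, by~\eqref{Gamma}, in the whole strip. The formula for $b_\nu$ follows from $\det\Gamma_\nu=1$ and~\eqref{Gamma}.

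\smallskip\noindent\textbf{5. Conclusion.} We return to the bases for the well $0$. By construction, $F^L=F^L(\cdot-2\pi)D\Gamma_\pi D\Gamma_0$. Put $D_\nu=\diag(\vartheta_\nu,1/\vartheta_\nu)$ with $\vartheta_\nu=(\tau/2t_{v,\nu})^{1/2}$. Then $D=D_0D_\pi$. The matrices $F=F^LD_0$ and $M_\nu=D_\nu\Gamma_\nu D_\nu$ have all the required properties. Theorem~\ref{th:M} is proved.\qed

\section{The location of the spectrum}\label{sec:loc}
In this section $z$ is real, and $p$ is real with $|q_0|,|q_\pi|\le2e^{-\delta/\ep}$.

\subsection{An exact Jacobi matrix}
Number the factors $M_0(z-kh)$ and $M_\pi(z-kh)$ by $j=2k$ and $j=2k+1$. Call their entries $A_j,b_j,c_j,d_j$. If the $j$-th factor sends $(u_j,w_j)$ to $(u_{j+1},w_{j+1})$, then $w_{j+1}=(d_ju_{j+1}-u_j)/b_j$. Therefore
\begin{equation}\label{jacobi}
(\cJ u)_j:=P_ju_j-\frac{u_{j+1}}{b_j}-\frac{u_{j-1}}{b_{j-1}}=0,\qquad P_j=\frac{A_j}{b_j}+\frac{d_{j-1}}{b_{j-1}} .
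\end{equation}
The matrix $\cJ$ is self-adjoint, and $A_j/b_j=r_\nu\tau g_\nu(1+O(\ep))$. Let $\omega(\cJ)$ be its integrated density of states at zero. This number decreases when $\cJ$ increases in the sense of forms. It does not change when the $u_j$ are multiplied by signs, or by non-zero constants that depend on the parity of $j$.

Let $\mathcal B$ be the hopping operator from odd to even sites. Up to signs and $O(\ep)$, it is $\theta^{-1/2}$ plus $\theta^{1/2}$ times a shift. So the spectra of $\mathcal B^*\mathcal B$ and $\mathcal B\mathcal B^*$ lie in $[\beta_-,\beta_+]$, where $\beta_\pm=2\Lambda\pm(2+C_1\ep)$.

\begin{Le}\label{le:values}
If~\eqref{Sigma} fails, with $C$ large, then $\omega(\cJ)$ equals $0$, $1/2$ or $1$, respectively, in the three cases of Theorem~\ref{th:loc}.
\end{Le}
\begin{proof}
First replace the even and odd diagonal entries by constants $P$ and $P'$. The resulting matrix is invertible if $PP'\notin[\beta_-,\beta_+]$, and $\omega$ is locally constant on this set. Moving $(P,P')$ to infinity within the set, we find $\omega=1/2$ if $PP'<\beta_-$. If $PP'>\beta_+$, we find $\omega=0$ for $P,P'>0$ and $\omega=1$ for $P,P'<0$.

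The actual values of the even and odd entries span a rectangle in the $(P,P')$-plane. By~\eqref{g} and~\eqref{d}, on this rectangle
\[
PP'=-\tau^2(\xi_0+s_0)(\xi_\pi+s_\pi)(1+O(\ep))+O(\ep),\qquad|s_\nu|\le1+O(\ep).
\]
If~\eqref{Sigma} fails, the rectangle lies in one of the three regions above. By monotonicity, $\omega(\cJ)$ lies between the values at two of its corners.
\end{proof}

\subsection{Computing the density of states}
\begin{Le}\label{le:ids}
There is a constant $N_-$ such that $N=N_-+\frac\ep\pi\,\omega(\cJ)$ on a neighborhood of $Z$.
\end{Le}
\begin{proof}
Let $p$ move along a path from $p_1$ to $p_2$. Let $\varphi_k$ be the increment of the argument of $M^{(k)}(0)e$, where $e\in\R^2\setminus\{0\}$ is fixed. Multiplying $M^{(k)}$ on either side by matrices from a compact family of paths in $SL(2,\R)$ changes $\varphi_k$ by $O(1)$. So~\eqref{link} and the Sturm oscillation theorem give
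\[
\varphi_k=-\pi\,\frac{2\pi k}\ep\,\bigl(N(p_2)-N(p_1)\bigr)+o(k).
\]
The oscillation theorem for~\eqref{jacobi} on $2k$ sites gives
\[
\varphi_k=\pm2\pi k\,\bigl(\omega(\cJ(p_2))-\omega(\cJ(p_1))\bigr)+o(k).
\]
The sign depends only on the signs of $b_0$ and $b_\pi$, so it is constant. Hence $N\mp\frac\ep\pi\omega(\cJ)$ is constant for one choice of sign. For resonant $\alpha$, Lemma~\ref{le:values} shows that $\omega(\cJ)$ goes from $0$ to $1$ as $E$ increases across $Z$. Since $N$ is non-decreasing, this fixes the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
The two lemmas give the values of $N$ off $\Sigma$. There $N$ is locally constant, so there is no spectrum. Let $\alpha$ be resonant. Between $E_0$ and $E_\pi$ there is an energy where $\xi_0=\xi_\pi$. At this energy $(\xi_0+s_0)(\xi_\pi+s_\pi)\ge-(1+C\ep)^2$. If $\tau^2\le2(\Lambda-1)-C'\ep$, this point lies outside $\Sigma$ and has $G>2$. At the two ends of the zone, $N-N_-$ equals $0$ and $\ep/\pi$.
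\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Multiply $u_j$ by $|r_\nu|^{-1/2}$ and by suitable signs. Since $|r_0r_\pi|=1$, the matrix $\cJ$ becomes the model matrix, with errors $O(\ep)$ in the hopping. At even sites the diagonal error is $O(\ep\tau(1+|\xi_0|)+\sup|d_\pi|)$. By Theorem~\ref{th:M}, $\tau(1+|\xi_\pi|)\sup|d_\pi|\le\ep$, that is, $\sup|d_\pi|\le\ep\tau(1+|\xi_0|)/\Pi$. The same estimates hold at odd sites, with the indices exchanged.

For the errors in the hopping use
\[
2|u||u'|\le\Pi^{-1/2}\tau\bigl((1+|\xi_0|)|u|^2+(1+|\xi_\pi|)|u'|^2\bigr).
\]
So, as a form, the total error is bounded by the diagonal matrix with entries $\tau\Delta_0$ and $\tau\Delta_\pi$. Monotonicity of $\omega$ and Lemma~\ref{le:ids} finish the proof.
\end{proof}

\section{Computing the Lyapunov exponent}\label{sec:LE}
Let $L(s)$ be the Lyapunov exponent of $M$ over $z\mapsto z-h$, on the line $2\pi\im z=s$. By~\eqref{link}, it does not depend on the choice of $B$, and $\Theta=\frac\ep{2\pi}L(0)$. By~\eqref{link} and Johnson's theorem~\cite{Jo}, a real $p$ is spectral if and only if the cocycle is not uniformly hyperbolic on the real line.

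We use the following facts on analytic $SL(2,\C)$ cocycles over irrational rotations~\cite{A1}.
\begin{itemize}
\item The function $L(s)$ is convex and piecewise affine, with integer slopes. It is even for real cocycles.
\item As functions of the frequency and the cocycle, $L(s)$ is continuous and its right derivative is upper semicontinuous.
\item If $L(s)>0$, the cocycle is uniformly hyperbolic on the line $s$ if and only if $L$ is affine near $s$. This condition is open, and under it $L(s)$ is pluriharmonic in analytic parameters.
\end{itemize}
In particular, a spectral point is subcritical if and only if $L'(0+)=0$. Suppose next that $p$ is real and $L(s)=s+\ell$ near some $s_1>0$. Then $L(s)=\max(L(0),s+\ell)$ on $[0,s_1]$. So at a spectral point
\begin{equation}\label{slope1}
L(0)=\max(0,\ell),\qquad\text{and the point is subcritical if and only if }\ell<0 .
\end{equation}

\subsection{Two bounds on a horizontal line}
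Outside $Z$ we put $Q=Q_\ep$. Where $|q_0|,|q_\pi|\le2e^{-\delta/\ep}$, we may instead take for $Q$ any large constant, and we do so on $Z$. In both cases, by~\eqref{d},
\[
|b_\nu|,|c_\nu|\le Q,\qquad\sup|\tau g_\nu|\sup|d_\nu|\le Q^2,\qquad\sup|d_0|\sup|d_\pi|\le Q^2 .
\]

\begin{Le}\label{le:line}
On any horizontal line in the strip,
\[
L(s)\le\log4\bigl(\sup|\tau g_0|\sup|\tau g_\pi|+3Q^2\bigr).
\]
Put $m_\nu=\min|\tau g_\nu|$ on this line. If $m_0m_\pi\ge10Q^2$, the cocycle is uniformly hyperbolic there. Its unstable direction is $(1,\varrho)$ with $|\varrho|\le3Q/m_\pi$, and
\[
L(s)=\int_0^1\log|\tau^2g_0g_\pi|\,d\re z+O\bigl(Q^2/(m_0m_\pi)\bigr).
\]
\end{Le}
\begin{proof}
Constant diagonal changes of basis multiply $\tau g_0$ and $d_\pi$ by any $t>0$, and $\tau g_\pi$ and $d_0$ by $1/t$. Choose $t$ so that $\sup|\tau g_0|+\sup|d_\pi|=\sup|\tau g_\pi|+\sup|d_0|$. Then the square of every entry of $M_0$ and $M_\pi$ is at most $\sup|\tau g_0|\sup|\tau g_\pi|+3Q^2$ in modulus. This gives the upper bound.

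The matrix $M_0$ acts on slopes by $\varrho\mapsto(c_0+d_0\varrho)/(-\sigma_0\tau g_0+b_0\varrho)$. If $|\varrho|\le3Q/m_\pi$, then $|b_0\varrho|\le0.3\,m_0$ and $|d_0\varrho|\le0.3\,Q$. So the image has modulus at most $2Q/m_0$. The same holds for $M_\pi$ with the indices exchanged. We obtain a strictly invariant cone field. Along the invariant direction, $M_\nu$ multiplies the first coordinate by $-\sigma_\nu\tau g_\nu\bigl(1+O(Q^2/(m_0m_\pi))\bigr)$.
\end{proof}

On the real line $m_\nu\ge\tau(|\xi_\nu|-2)$. So every spectral point satisfies
\begin{equation}\label{apriori}
\tau^2(|\xi_0|-2)_+(|\xi_\pi|-2)_+\le10Q^2 .
\end{equation}
So does every point of $\Sigma$. Since $\tau^2\xi_0\xi_\pi=4q_0q_\pi/t_h$, we get $\min_\nu|q_\nu|\le2\max_\nu t_{v,\nu}+2Q_\ep\sqrt{t_h}$. This proves Theorem~\ref{th:coarse}.

\subsection{Proof of Theorem~\ref{th:LE}}\label{sec:cases}
Let $\xi_+$ and $\xi_-$ be the larger and the smaller of $|\xi_0|$ and $|\xi_\pi|$. Then $2\lambda\le\tau^2\max(1,\xi_+)\le4\lambda$, and~\eqref{apriori} gives
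\begin{equation}\label{apriori2}
\tau^2\xi_+\xi_-\le40Q^2+16\lambda .
\end{equation}

\noindent\textbf{Case 1: $\lambda\le Q^{-6}$.} Take $s=3\log Q$. By~\eqref{apriori2}, $\sup|\tau g_0|\sup|\tau g_\pi|\le C(Q^2+\lambda e^{2s})\le2CQ^2$. Hence $L(s)\le2\log Q+C<s$. As $L(0)\ge0$, the integer $L'(0+)$ vanishes. So spectral points are subcritical, and $L(0)$ is bounded on $\Sigma$.

\smallskip\noindent\textbf{Case 2: $\lambda>Q^{-6}$ and $\xi_+\ge Q^{10}$.} By~\eqref{apriori2}, $\xi_-\le CQ^8$. Let $|s-9\log Q|\le1$. The two functions $|g_\nu|$ equal $\xi_+$ and $e^s/2$, up to factors $1+O(1/Q+\ep)$. So $m_0m_\pi\ge Q^3/2$, and Lemma~\ref{le:line} gives
\[
L(s)=s+\log\lambda+O(1/Q+\ep).
\]
By convexity and integrality, the slope is exactly $1$ near $s_1=9\log Q$. Thus~\eqref{slope1} applies, with $\ell=\log\lambda+O(1/Q+\ep)$. At all points of $\Sigma$ we still have $L(0)\ge\max(0,\ell)$, while Lemma~\ref{le:line} and~\eqref{apriori2} give $L(0)\le\log^+\lambda+O(1)$.

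Outside $Z$ one has $\xi_+\ge e^{3\delta/\ep}/C\ge Q_\ep^{10}$, so only these two cases occur there.

\smallskip\noindent\textbf{Case 3: $p\in Z$, $\lambda>Q^{-6}$ and $\xi_+<Q^{10}$.} Here constants may depend on $Q$. We have $\tau\ge Q^{-8}$. For $s$ near $\log(1/\ep)$, both $|g_\nu|$ equal $\frac12e^s(1+O(\ep))$. As in Case 2, near such $s$,
\begin{equation}\label{slope2}
L(s)=2s+\ell_2,\qquad\ell_2=\log(\tau^2/4)+O(\ep).
\end{equation}
By convexity, $L'(0+)\le2$ and $L(0)\ge\ell_2$. Lemma~\ref{le:line} gives $L(0)\le\log^+\tau^2+C$.

With $Q$ fixed, the three cases prove point (1). They also prove point (3): if $\tau\ge2$, Case 1 is impossible and $\lambda$ is large in Case 2.

For point (2) take $Q$ large in terms of $\eta$. It remains to treat Case 3 when $\tau\ge R$, with $R$ large. Fix a small $\vartheta>0$. One of the numbers $s=\vartheta,3\vartheta,5\vartheta$ is at distance at least $\vartheta$ from both numbers $\log\langle\xi_\nu\rangle$. On this line the functions $|g_\nu|$ are bounded below in terms of $\vartheta$. Lemma~\ref{le:line} and Jensen's formula give
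\[
L(s)=\log(\tau^2/4)+\sum_\nu\max(s,\log\langle\xi_\nu\rangle)+o(1)\qquad(\ep\to0,\ R\to\infty).
\]
Also $|L(s)-L(0)|\le2s$. At a spectral point $m_0m_\pi<10Q^2$ on the real line, so $\xi_-\le1+o(1)$. Hence $L(0)=\log\lambda+O(\vartheta)+o(1)$, with an absolute constant in $O(\vartheta)$.\qed

\section{The nature of the spectrum}\label{sec:type}
\subsection{Reducibility results}
We need three results on real analytic $SL(2,\R)$ cocycles that are homotopic to a constant, over an arbitrary irrational rotation.
\begin{description}
\item[(R1)] A subcritical cocycle is bounded if its rotation number is Diophantine with respect to the frequency. This condition has full measure. Indeed, by~\cite{A2,A3} the cocycle can be conjugated arbitrarily close to a constant on a fixed strip. By~\cite{HY,YZ} it is then analytically conjugate to a cocycle of rotations; the closeness required there does not depend on the Diophantine constants.
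\item[(R2)] For almost every value of the rotation number, a cocycle that is $L^2$-conjugate to rotations is analytically conjugate to rotations~\cite[Lemma 1.4]{AFK}.
\item[(R3)] Let $\vartheta>0$. For each frequency there is a set of rotation numbers, whose complement has measure at most $\vartheta$, with the following property. A cocycle with such a rotation number that is close enough to a constant rotation on $|\im z|\le1$ is conjugate to rotations by a matrix within $\vartheta$ of the identity. The closeness required depends only on $\vartheta$~\cite[Theorem 1.3]{AFK}.
\end{description}

\subsection{Proof of Theorem~\ref{th:type}}
\noindent\textbf{1.} The cocycle $T$ is homotopic to a constant, and its rotation number is $-N/2$ modulo $1/2$. Since $N$ is continuous, it pushes $dN$ forward to Lebesgue measure. By (R1), all solutions are bounded at $dN$-almost every subcritical energy. The measure $dN$ is the average over the phase of the local spectral measures. So, for almost every $z$, the remaining subcritical energies carry no spectral measure. Where all solutions are bounded, the spectral measure is purely absolutely continuous~\cite{GP}.

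At almost every $E$ with $\Theta=0$, the cocycle is $L^2$-conjugate to rotations and $N'(E)>0$, by Kotani theory~\cite{Ko,DS}. By (R2), almost every such $E$ is subcritical. So the critical energies have Lebesgue measure zero. By the Ishii--Pastur theorem, the spectral measure is singular off the subcritical set.

\smallskip\noindent\textbf{2.} By compactness it suffices to work near one spectral point $E_1$. Subcriticality and the condition $\Theta>0$ are both open in the spectrum. So suppose that $E_1$ is critical, and put $k=L'(0+)$. Section~\ref{sec:cases} shows that $k\in\{1,2\}$. For small $s_1>0$ the cocycle is uniformly hyperbolic on the line $s_1$. Hence, for nearby $p$, one has $L(s)=ks+\ell(p)$ near $s_1$. The function $\ell$ is real analytic and vanishes at $E_1$.

If $k=1$, then $\ell(\cdot,\alpha)$ either vanishes identically or has a constant sign on each side of $E_1$. By~\eqref{slope1}, it is enough to cut at $E_1$.

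If $k=2$, we are in Case 3, and $L(s)=2s$ all the way to the line in~\eqref{slope2}. So $\ell_2=0$ and the zone is exceptional. Near $E_1$, subcritical points have $\ell<0$, and critical points with slope $2$ have $\ell=0$. If $\ell(\cdot,\alpha)$ vanishes identically, there is no subcritical point near $E_1$. Otherwise all other critical points near $E_1$ have slope $1$, and the cuts can accumulate only at $E_1$.

\smallskip\noindent\textbf{3.} Now every critical point has slope $1$. We claim that its function $\ell$ does not vanish identically in $(E,\alpha)$. Granting this, $\ell(\cdot,\alpha)$ vanishes identically for only finitely many nearby $\alpha$. For the other $\alpha$ it has finitely many zeros, and compactness finishes the proof.

Suppose that $\ell\equiv0$ near a critical point $p_0=(E_1,\alpha_1)$. Since $|\cos|\le1$,
\begin{equation}\label{lip}
N(E-|\alpha'-\alpha|,\alpha)\le N(E,\alpha')\le N(E+|\alpha'-\alpha|,\alpha).
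\end{equation}
So the endpoints of $\{E:N(E,\alpha)=N(p_0)\}$ are Lipschitz in $\alpha$. One of them gives a curve of spectral points through $p_0$. On this curve consider the critical points near which $\ell\equiv0$. They form an open set, by~\eqref{slope1}. They form a closed set, because criticality is a closed condition and $\ell$ is analytic. So the curve is critical for $|\alpha-\alpha_1|\le C_2\ep$, where $C_2$ is a large constant. By section~\ref{sec:cases}, $\lambda$ stays between two positive constants on it.

The image of this arc under $(\Phi_0,\Phi_\pi)/\ep$ has large diameter. By Theorem~\ref{th:coarse}, it stays within $O(\ep)$ of the grid where one coordinate lies in $\pi/2+\pi\Z$. So it follows a whole edge of the grid, say one on which $\Phi_\pi$ is constant. Away from the ends of this edge, $\xi_+=|\xi_0|$ by~\eqref{apriori2}, and
\[
\lambda=2\,|\cos(\Phi_0/\ep)|\,\frac{t_{v,\pi}}{t_h}\,(1+o(1)).
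\]
The ratio $t_{v,\pi}/t_h$ changes by a bounded factor along the edge, while the cosine changes by an arbitrarily large factor. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{th:edges}}
Use $w=\tau^2\xi_0/2$ as a complex coordinate in place of $E$. For $|w|\le4$ we have $q_0=O(\sqrt{t_h})$ and $\xi_\pi=\xi_*+o(1)$. Take $Q$ large and then $\tau$ small. On the annulus $1/4\le|w|\le4$, the estimate of Case 2 holds also for complex $E$. So $\ell=L(s_1)-s_1$ is harmonic there, and $\ell=\log|w|+O(1/Q+\ep)$.

By the gradient estimate for harmonic functions, $\ell$ is strictly monotone on $[1/2,2]$ and on $[-2,-1/2]$. It has one zero in each interval, at $w=\pm1+o(1)$. These zeros define $E_\mp$, and~\eqref{slope1} gives the claim for $1/2\le|w|\le2$. For real $w$, one has $\lambda\le1/2$ if $|w|\le1/2$, and $\lambda\ge3/2$ if $|w|\ge2$. There Theorem~\ref{th:LE}(2) applies.

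For the last assertion consider the side where $w\xi_*<0$. For fixed $w\ne0$, eliminate the even sites in~\eqref{jacobi}. The Schur complement, multiplied by $-r_0\tau\xi_0$, is unitarily equivalent to
\[
(\mathcal Ku)_k=u_{k+1}+u_{k-1}+\bigl(2\Lambda+2w\xi_*+2w\cos2\pi(z-kh-z_\pi)\bigr)u_k+(\mathcal Ru)_k,\qquad\|\mathcal R\|=o(1).
\]
Counting signs gives $|\omega(\cJ)-1/2|=\omega(\mathcal K)/2$.

For a small fixed $|w|$ we have $\mathcal K>0$, because $\Lambda>1$. For $|w|=1-\eta/4$, test $\mathcal K$ on $u_k=(-1)^k$ over a long interval. The cosine averages to zero, and we get $\omega(\mathcal K)>0$. For $|w|=2$, the test vector $u_k=1$ gives $\omega(\mathcal K)<1$. At the end of the zone, $|\omega(\cJ)-1/2|=1/2$. By Lemma~\ref{le:ids}, $N$ is constant neither on $|w|\le1-\eta/4$ nor on $|w|\ge2$ on this side.\qed

\subsection{Proof of Theorem~\ref{th:mes}}
We adapt the argument of~\cite[Theorem 1.1]{AFK}. Up to a factor $1+O(\ep)$, the function $2\Lambda-G$ equals $c(E-E_0)(E-E_\pi)$, with $c>0$ independent of $E$. Parametrize the side that contains $I$ by
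\[
E=\frac{E_0+E_\pi}2\pm\Bigl(\frac{(E_0-E_\pi)^2}4+\frac{2\Lambda-2\cos\varphi}c\Bigr)^{1/2}.
\]
On $[0,\pi]$ this formula gives $|dE/d\varphi|\le C\mes I$. The image of $[0,\pi]$ differs from $I$ by a set of measure $o(\mes I)$.

Fix $\vartheta>0$ and a small complex neighborhood of $[\vartheta,\pi-\vartheta]$. There $\tau^2|\xi_0\xi_\pi|$ is of order one and $\tau^2|\xi_\nu|=O(\lambda_0)$, with constants that depend on $\vartheta$. So both $|\xi_\nu|$ tend to infinity as $\lambda_0\to0$. Conjugate $M$ by $\diag(\tau\xi_0,1)$. By Theorem~\ref{th:M} and~\eqref{d}, on $|\im z|\le1$ the result is, up to $o(1)$, a matrix independent of $z$. That matrix is bounded and analytic in $\varphi$, has trace $\pm2\cos\varphi$, and has a constant non-zero lower left entry. After one more conjugation, independent of $z$, we obtain $\pm M=R_\varphi+o(1)$, where $R_\varphi$ is the rotation by $\varphi$. By Cauchy estimates this relation can be differentiated in $\varphi$.

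The rotation angle $\rho(\varphi)$ of this cocycle is continuous and equals $\varphi+o(1)$. Let $X$ be the set of $\varphi\in[\vartheta,\pi-\vartheta]$ to which (R3) applies. Then $\mes\rho(X)\ge\pi-C\vartheta$. Take $\varphi\in X$ and apply its conjugacy to the cocycle at a nearby point $\varphi'$. The result turns every vector by an angle within $(1+C\vartheta)|\varphi'-\varphi|$ of the rotation at $\varphi$. So the upper derivative of $\rho$ is at most $1+C\vartheta$ in modulus on $X$. It follows that $\mes X\ge\pi-C\vartheta$.

The points of $X$ are spectral, because the cocycle is bounded there. By Theorems~\ref{th:LE} and~\ref{th:type}, the spectrum in $I$ is purely absolutely continuous. It remains to take $\vartheta$ small.\qed

\section{Periodic Schr\"odinger operators}\label{sec:per}
\subsection{The constants $\theta$ and $\Lambda_n$}\label{sec:theta}
Let $\psi_\pm$ be the Bloch solutions equal to $1$ at $x=0$. In~\cite[section 6.2]{FK1}, the constant $\Lambda_n$ is defined by $2\Lambda_n=\theta_n+1/\theta_n$, where
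\[
\theta_n=\exp\oint\varpi\,d\cE,\qquad
\varpi=-\frac{\int_0^1\psi_-(\dot\psi_+-\dot\mu x\psi_+)\,dx}{\int_0^1\psi_+\psi_-\,dx},
\]
and the contour goes once around the $n$-th gap. A change of orientation or of sheet inverts $\theta_n$.

We first express canonical solutions through $\varpi$. Let $\Psi_\pm$ be a canonical pair and put $\mathcal W=[\dot\Psi_+,\dot\Psi_-]$. Then $\mathcal W'=\Psi_+\dot\Psi_--\dot\Psi_+\Psi_-$. Since $[\Psi_+,\dot\Psi_-]=-A$, we have $\mathcal W(1)-\mathcal W(0)=-2\dot\mu A(0)-\dot\mu^2$. Together with~\eqref{moments}, this gives
\[
\int_0^1(\dot\Psi_+\Psi_--\Psi_+\dot\Psi_-)\,dx=2\dot\mu\int_0^1x\Psi_+\Psi_-\,dx,\qquad
\int_0^1(\dot\Psi_+\Psi_-+\Psi_+\dot\Psi_-)\,dx=\ddot\mu .
\]
Adding, we get $\int_0^1\Psi_-(\dot\Psi_+-\dot\mu x\Psi_+)\,dx=\ddot\mu/2$. Hence $\Psi_+=\sqrt{\dot\mu}\,e^{\int\varpi\,d\cE}\psi_+$, which is the normalization of Fedotov and Klopp. Inside a thin contour around the gap, $\dot\mu^2$ has one double zero and two simple poles. So $\sqrt{\dot\mu}$ returns to itself, and a canonical solution is multiplied by $\theta_n^{\pm1}$.

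Now follow $v_-$ around the gap, using step 3 of section~\ref{sec:trans}. On the $n$-th band, $v_-(\cE+i0)=v_+(\cE-i0)/(ir_0)$. On the next band, $v_+(\cE-i0)=-ir_\pi v_-(\cE+i0)$. So $v_-$ is multiplied by $-r_\pi/r_0=\theta$. Therefore $\theta+1/\theta=2\Lambda_n$.

\subsection{Even potentials: proof of Theorem~\ref{th:even}}
Let $V$ be even, so that $\theta=1$. If $f(\zeta)$ solves~\eqref{diff}, so does $\sigma_3f(-\zeta)$. The reflection $x\mapsto-x$ preserves~\eqref{can}. Hence $\sigma_3v_+=\gamma v_-$ for a real constant $\gamma\ne0$. In section~\ref{sec:MM} we may therefore choose
\begin{equation}\label{sym}
f_+^L(\zeta)=\gamma\,\sigma_3f_-^R(-\zeta),\qquad f_-^L(\zeta)=\gamma^{-1}\sigma_3f_+^R(-\zeta).
\end{equation}

\noindent\textbf{1.} We use a parity argument in the spirit of Zak's classification of bands~\cite{Za}. At a non-spectral point, let $\psi$ be a real solution of~\eqref{ode} with $\zeta=0$ that decays at $-\infty$. Then $\psi(-x)$ decays at $+\infty$, and the two solutions are independent. So $\psi(0)\psi'(0)\ne0$. The sign of this product is locally constant on the set of non-spectral points.

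Consider the two corners of $Z$ where $q_0=q_\pi=\pm e^{-\delta/\ep}$. By Theorem~\ref{th:loc}, both lie in the central gap. At these corners $m_0m_\pi$ is exponentially large. By Lemma~\ref{le:line}, the Cauchy data of $\psi$ can be taken to be $f=F(0)(1,\varrho)^{\mathsf T}$ with $|\varrho|\le3Q/m_\pi$. Since $F=F^RD_0^{-1}M_0$, relations~\eqref{sym} give
\[
-2\psi(0)\psi'(0)=[f,\sigma_3f]=\gamma(-\sigma_0\tau g_0+b_0\varrho)-\frac\varrho\gamma(c_0+d_0\varrho)=-\gamma\sigma_0\tau\xi_0\,(1+o(1)).
\]
So the signs at the two corners are opposite.

Suppose that the central gap were open for every $\alpha$ between those of the two corners. By~\eqref{lip}, its endpoints are continuous in $\alpha$. These gaps would then form a connected set of non-spectral points containing both corners, which is impossible.

\smallskip\noindent\textbf{2.} By~\eqref{sym}, the function $a$ for the well $\nu$ is even about $\zeta=\nu$. So $\kappa_\nu=\pm1$, which gives $z_0\in\frac12\Z$ and $z_\pi\in\frac h2+\frac12\Z$. Consider the segment $\xi_\pi=-\xi_0=t$, $|t|\le C/\eta$, in $Z$. By Theorem~\ref{th:loc}, $N$ has different values at its two ends. So the segment contains a spectral point.

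At this point, for $|\im z|\le1$, Theorem~\ref{th:M} shows that $\pm M$ is within $O(\ep)$ of the product of two consecutive matrices
\[
\begin{pmatrix}\tau t\pm\tau\cos2\pi(z-jh')&-1\\1&0\end{pmatrix},\qquad j=0,1,\qquad h'\in\Bigl\{\frac h2,\frac{h+1}2\Bigr\}.
\]
This is the almost Mathieu cocycle with coupling $\tau/2<1$. It has $L'(0+)=0$ at every real energy~\cite[Appendix]{A1}. The parameters $(\tau,t,h')$ range over a compact set on which $h'$ is irrational. By upper semicontinuity and integrality, $M$ also has $L'(0+)=0$ when $\ep$ is small. So our spectral point is subcritical, and by Theorem~\ref{th:type} the spectrum near it is absolutely continuous.\qed

\end{document}
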